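\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the monomial basis theorem]
{A short proof of the monomial basis theorem for the Virasoro minimal
series $M(p,p')$: the case $1<p'/p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Miwa, Mukhin and Takeyama found bases, made of monomials in
the Fourier components of an intertwiner, for the Virasoro minimal series
with $1<p'/p<2$ and for the integrable highest weight modules of
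$\widehat{\mathfrak{sl}}_2$. A short proof of both theorems is given.
The spanning property is read off from the degree of a $2\times2$ Wronskian,
and the monomials are counted by reflecting paths. No quadratic relations
between the intertwiners are needed.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a new proof of the two basis theorems of Feigin, Jimbo,
Miwa, Mukhin and Takeyama \cite{FJMMT1}. They concern
(I) the Virasoro modules $M_{r,s}$ of the $(p,p')$ minimal series with
$1<t=p'/p<2$, and (II) the integrable highest weight $\slth$-modules of
level $k$. In Case (I), the main one, the theorem says that $M_{r,s}$ has a
basis of vectors
\[
\phi_{-n_1}\cdots\phi_{-n_L}\ket{b,s},\qquad
n_i-n_{i+1}\geq w(r_{i-1},r_i,r_{i+1}).
\]
Here $\phi_{-n_i}:M_{r_i,s}\to M_{r_{i-1},s}$ is a Fourier component of the
$(2,1)$-primary field, $(r_0,\ldots,r_L)$ is a path between $r$ and a fixed
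point $b$, and the gaps $w$ are explicit rational numbers. The precise
statements are Theorems \ref{thm:vir} and \ref{thm:sl2}.

Bases defined by difference conditions go back to \cite{LW}, and for the
Virasoro algebra to \cite{FF}. For Case (II), a closely related ``spinon''
basis was conjectured in \cite{BLS}, and a crystal version was established
in \cite{NY}. The sequel \cite{FJMMT2} proposes an extension of Case (I) to
$t>2$. For $1<t<2$ it relies on \cite{FJMMT1}, whose proof is the only
earlier one we know.

That proof has three parts. Quadratic relations for $\phi$ are derived from
the connection formula for hypergeometric functions. Monomials are then
straightened case by case, which requires the factorization of a family of
determinants of unbounded size. Finally, configuration sums are evaluated in
terms of $q$-binomial coefficients and matched with the characters. We keep
the general scheme, spanning followed by counting, but replace all three parts.

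Our starting point is that the gap condition does not really depend on the
path. Since the path fixes $n_i-n_{i+1}$ modulo $\Z$, the condition is
equivalent to
\begin{equation}\label{eq:intro}
n_i-n_{i+1}>1-t/2 .
\end{equation}
To see where this bound comes from, take $\bra u$ and $\ket v$ with
$\langle u|v\rangle=0$, and form the series
$\sum\bra u\phi_{-n_1}\phi_{-n_2}\ket v\,\zeta^{n_1-n_2}$.
In the simplest case, where the two steps of the path have the same
direction, it is $(\zeta-\zeta^{-1})^{t/2}$ times a polynomial in
$\zeta+\zeta^{-1}$. So its leading exponent is at least $t/2$. For opposite
steps there are in general two intermediate modules, hence two series. Their
Wronskian in the variable $\log\zeta$ is $(\zeta-\zeta^{-1})^{2-t}$ times a
polynomial in $\zeta+\zeta^{-1}$, and so one of the two has leading exponent
at least $1-t/2$. It follows that the smallest monomial on which a given
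linear form is non-zero satisfies \eqref{eq:intro}. This is the spanning
property.

The form \eqref{eq:intro} also makes the counting easy. If the path is allowed
to wander over $\Z$, the up steps and the down steps carry two independent
partitions. The walls at $0$ and $p$ are then restored by reflecting the path
and leaving the $n_i$ unchanged.

We take for granted the same background as \cite{FJMMT1}: the existence of the
intertwiners, their differential equations, and the bosonic character
formulas. We also quote the Durfee rectangle identity and, in Case (II) only,
two classical $q$-series identities. No result proved in \cite{FJMMT1} is used.
The explicit quadratic relations found there are of independent interest, and
we do not rederive them.

The tools themselves are old. Bounding exponents by a Wronskian is the
argument behind the Fuchs relation, and is standard in Pad\'e approximation
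(see \cite{C}). Alternating sums over reflections, for paths and for pairs of
partitions, appear in \cite{ABF,B,GK}; see \cite{FLW} for the link between
such pairs and Virasoro characters. The Durfee identity and an alternating sum
of this kind also occur in \cite{FJMMT1}. The recursion in
Lemma \ref{lem:gen} is that of \cite{BDIZ}.

In Section \ref{sec:two} we bound the leading exponent of the two-point
functions. Section \ref{sec:basis} completes Case (I). In
Section \ref{sec:sl2} the same Wronskian lemma and the same count are applied
to Case (II).

\section{Two-point functions of the $(2,1)$-primary field}\label{sec:two}

\subsection{The minimal series and the primary field}
Let $p,p'$ be coprime positive integers with $1<t=p'/p<2$. We assume
$p\geq3$, since for $p=2$ the modules are one-dimensional and there is nothing
to prove. Fix $1\leq s\leq p'-1$ and drop it from the notation. Signs
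$\sigma=\pm$ are identified with $\pm1$. For $r\in\Z$ put
\begin{equation}\label{eq:Delta}
\rho_r=rt-s,\qquad \Delta_r=\frac{\rho_r^2-(t-1)^2}{4t},\qquad
\text{so that}\quad\Delta_{r+\sigma}-\Delta_r=\frac t4+\frac{\sigma\rho_r}2 .
\end{equation}
For $1\leq r\leq p-1$ we have $\rho_r\notin\Z$. Let $M_r=M_{r,s}$ be the
irreducible Virasoro module of central charge $13-6(t+t^{-1})$ with highest
weight vector $\ket r$ of weight $\Delta_r$. It is graded by $L_0$. Its graded
dual $M_r^*$ is a right module, generated by the $L_m$ $(m>0)$ from a vector
$\bra r$ with $\langle r|r\rangle=1$. The pairing of $M_{r'}^*$ with $M_r$ is
zero for $r'\neq r$. Write $(x)_n=\prod_{i=0}^{n-1}(1-xq^i)$. The character is
\cite{RC}
\begin{equation}\label{eq:RC}
\operatorname{tr}_{M_r}q^{L_0}=\frac1{(q)_\infty}
\sum_{j\in r+2p\Z}\bigl(q^{\Delta_j}-q^{\Delta_{-j}}\bigr).
\end{equation}

We recall the standard properties of the $(2,1)$-primary field
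\cite{BPZ,DiFMS,W}. Its weight is $h=(3t-2)/4$. Whenever
$1\leq r,r+\sigma\leq p-1$, it has Fourier components
\[
\phi^\sigma_{-n}:M_r\to M_{r+\sigma}\qquad(n\in\Delta_{r+\sigma}-\Delta_r+\Z),
\]
which raise the $L_0$-degree by $n$. Put
$\varphi^\sigma(z)=z^h\phi^\sigma(z)=\sum_n\phi^\sigma_{-n}z^n$ and
$D=z\,d/dz$. We omit $\sigma$ when it is determined by the context. Then
\begin{gather}
[L_m,\varphi(z)]=z^m(D+mh)\varphi(z),\label{eq:comm}\\
\varphi^\sigma(z)\ket r=z^{t/4+\sigma\rho_r/2}\sum_{j\geq0}v_jz^j,
\qquad v_0=\ket{r+\sigma}.\label{eq:norm}
\end{gather}
The null vector at level two gives the equation
\[
\frac1t\frac{d^2\phi(z)}{dz^2}
=\sum_{m\leq-2}z^{-m-2}L_m\,\phi(z)+\phi(z)\sum_{m\geq-1}z^{-m-2}L_m .
\]
Applying it to $\ket r$ and moving $L_{-1}$ to the left by \eqref{eq:comm}, we
obtain
\begin{equation}\label{eq:null}
\Bigl(\bigl(D-\tfrac t4\bigr)^2-\tfrac14\rho_r^2\Bigr)\varphi(z)\ket r
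=t\sum_{m\geq1}z^mL_{-m}\,\varphi(z)\ket r .
\end{equation}

\subsection{A Wronskian inequality}
We work with formal series in descending rational powers of $\zeta$. For such
a series, $\deg$ is the largest exponent that occurs, and $\deg0=-\infty$. The
degree of a vector of series is the largest degree of a component. Put
\[
C_m=\frac{\zeta^m+\zeta^{-m}}2,\qquad S_m=\frac{\zeta^m-\zeta^{-m}}2,\qquad
\xi=C_1,\qquad\eta=S_1 .
\]
Then $\eta^2=\xi^2-1$, $C_m\in\C[\xi]$ and $S_m\in\eta\,\C[\xi]$. Powers of
$\xi$ and $\eta$ are expanded binomially in $\zeta^{-2}$, so that
$\zeta^\beta\C[[\zeta^{-2}]]=\xi^\beta\C[[\xi^{-2}]]$. A prime on a series
means $d/d\xi$, and $\zeta\,d/d\zeta=\eta\,d/d\xi$.

For rational $0<\tau<1$ and rational $\rho\notin\Z$, consider the Gegenbauer
equation
\begin{equation}\label{eq:Geg}
\eta^2f''+(1-2\tau)\xi f'+(\tau^2-\rho^2)f=0 .
\end{equation}

\begin{lem}\label{lem:W}
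Let $f=(f^\sigma)_{\sigma\in\Sigma}$, where each
$f^\sigma\in\xi^{\tau-\sigma\rho}\C[[\xi^{-2}]]$ is a non-zero solution of
\eqref{eq:Geg}. Assume either
\begin{itemize}
\item[(a)] $\Sigma=\{\sigma\}$ and $\tau-\sigma\rho\in\Z_{\geq0}$, or
\item[(b)] $\Sigma=\{+,-\}$ and $\tau+\rho,\ \tau-\rho\notin\Z$.
\end{itemize}
Then $\cM=\C[\xi]f+\C[\xi]f'$ is stable under $\eta^2d/d\xi$, and
$\deg G>\tau-1$ for every non-zero $G\in\cM$.
\end{lem}

\begin{proof}
Stability is clear from \eqref{eq:Geg}. Write
$f^\sigma=\sum_{j\geq0}c_j\xi^{g_j}$ with $g_j=\tau-\sigma\rho-2j$. The
equation says that
\[
4j(j+\sigma\rho)\,c_j=g_{j-1}(g_{j-1}-1)\,c_{j-1}\qquad(j\geq1).
\]
Hence $c_0\neq0$. In case (a) the series terminates and $f$ is a polynomial.
Then $G$ is a polynomial too, and $\deg G\geq0>\tau-1$.

In case (b) let $G=Af+Bf'$. The even part of $A$ and the odd part of $B$ give
the terms of $G^\sigma$ with exponents in $\tau-\sigma\rho+2\Z$, and the
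remaining parts give the other terms. So we may assume that one of $A,B$ is
even and the other is odd. By \eqref{eq:Geg},
\begin{gather*}
\eta^2\det(G,G')=Q\det(f,f'),\\
Q=\eta^2(A^2+AB'-A'B)-(1-2\tau)\xi AB+(\tau^2-\rho^2)B^2\in\C[\xi].
\end{gather*}
The series $f^\pm$ have the distinct degrees $\tau\mp\rho$, so $\det(f,f')$
has degree $2\tau-1$. If $Q\neq0$, comparing degrees gives
$2\deg G+1\geq2\tau-1$. Equality is impossible, because
$\deg G\in\tau\pm\rho+\Z$ and $\rho\notin\Z$.

It remains to exclude $Q=0$. In that case $B\neq0$, and $R=-A/B$ is an odd
rational function satisfying
\[
\eta^2(R'+R^2)+(1-2\tau)\xi R+\tau^2-\rho^2=0 .
\]
The term $\eta^2R^2$ would dominate all the others at a multiple pole of $R$,
and also at infinity if $R$ did not vanish there. Thus the poles are simple,
and $R=g/\xi+O(\xi^{-2})$ at infinity, where $g$ is the sum of the residues.
The leading terms of the equation show that $g=\tau\pm\rho$, that a pole other
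than $\pm1$ has residue $1$, and that the residues at $1$ and $-1$ belong to
$\{0,\tau+\frac12\}$. These last two are equal, since $R$ is odd. Hence
$\tau\pm\rho$ lies in $\Z$ or in $2\tau+\Z$, contrary to (b).
\end{proof}

\subsection{The leading exponent}
Let $1\leq r,r'\leq p-1$ with $r'\in\{r,r\pm2\}$. Let $\Sigma$ be the set of
signs $\sigma$ such that $1\leq r+\sigma\leq p-1$ and $|r+\sigma-r'|=1$. For
homogeneous $u\in M_{r'}^*$ and $v\in M_r$, define
$Y_{u,v}=(Y^\sigma_{u,v})_{\sigma\in\Sigma}$ by
\[
Y^\sigma_{u,v}=\bra u\varphi(\zeta)\varphi^\sigma(\zeta^{-1})\ket v
=\sum_{n_1+n_2=N}\bra u\phi_{-n_1}\phi^\sigma_{-n_2}\ket v\,\zeta^{n_1-n_2},
\]
where $N$ is the $L_0$-degree of $u$ minus that of $v$. In the non-zero terms
$n_2$ is bounded below, so these are series in descending powers. Put
\[
\theta=1-t/2 .
\]

\begin{prop}\label{prop:gap}
If $\langle u|v\rangle=0$ and $Y_{u,v}\neq0$, then $\deg Y_{u,v}>\theta$.
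\end{prop}

\begin{proof}
We first look at $y=Y_{\bra{r'},\ket r}$. Put
$\Psi=\bra{r'}\varphi(z_1)\varphi^\sigma(z_2)\ket r$, $z=z_2/z_1$ and
$D_i=z_i\,\partial/\partial z_i$. Apply $\bra{r'}\varphi(z_1)$ to
\eqref{eq:null} and use \eqref{eq:comm}. This gives
\begin{equation}\label{eq:BPZ}
\Bigl(\bigl(D_2-\tfrac t4\bigr)^2-\tfrac14\rho_r^2
+\frac{tz}{1-z}D_1-\frac{thz}{(1-z)^2}\Bigr)\Psi=0 .
\end{equation}

Suppose $r'=r+2\sigma$. As $\rho_r\notin\Z$, the homogeneous series $\Psi$ is
determined by \eqref{eq:BPZ} and its leading term, which is given by
\eqref{eq:norm}. Substitution shows that
$\Psi=(z_1z_2)^{t/4+\sigma\rho_r/2}(z_1-z_2)^{t/2}$. So $y=(2\eta)^{t/2}$, and
we put
\[
\cN=\eta^{t/2}\,\C[\xi].
\]

Suppose $r'=r$. Then $\Psi$ depends only on $z=\zeta^{-2}$, and
\eqref{eq:BPZ} reads
\[
\eta^2y''+(1+t)\xi y'+\bigl(\tfrac14t^2-\rho_r^2-th\,\eta^{-2}\bigr)y=0 .
\]
Hence $f=\eta^{2h}y$ satisfies \eqref{eq:Geg} with $\tau=t-1$ and
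$\rho=\rho_r$. By \eqref{eq:norm}, $f^\sigma$ is a non-zero element of
$\xi^{\tau-\sigma\rho}\C[[\xi^{-2}]]$. Case (a) of Lemma \ref{lem:W} holds for
$r=1$, where $\tau-\rho=s-1$, and for $r=p-1$, where $\tau+\rho=p'-s-1$. For
the other $r$ we have $(r\pm1)t\notin\Z$, which is case (b). We put
\[
\cN=\eta^{2-2h}\cM .
\]

In both situations $\cN$ is stable under $\xi$ and $\eta^2d/d\xi$. Its
non-zero elements have degree greater than $\theta$, since $t/2>\theta$ and
$(2-2h)+(\tau-1)=\theta$. It is therefore enough to show that, for all $u,v$,
\begin{equation}\label{eq:claim}
Y_{u,v}-\langle u|v\rangle\,y\in\cN .
\end{equation}
This holds for $u=\bra{r'}$ and $v=\ket r$. By \eqref{eq:comm},
\[
Y_{uL_m,v}-Y_{u,L_mv}=T_{m,N}Y_{u,v},\qquad
T_{m,N}=S_m\eta\frac d{d\xi}+(N+2mh)C_m .
\]
The operator $T_{m,N}$ preserves $\cN$. If $\langle u|v\rangle\neq0$, then
$r'=r$ and $N=0$, and
\[
T_{m,0}\,y=\eta^{-2h}\Bigl(S_m\eta\,f'+2h\bigl(mC_m-\xi S_m/\eta\bigr)f\Bigr).
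\]
This lies in $\cN$, because $S_m\eta$ and $mC_m-\xi S_m/\eta$ are polynomials
in $\xi$ vanishing at $\xi=\pm1$. Consequently, if \eqref{eq:claim} holds for
$(u,v)$ and for one of the pairs $(uL_m,v)$, $(u,L_mv)$, then it holds for the
other. Since $M_r$ is generated from $\ket r$ by the $L_{-m}$, and $M_{r'}^*$
from $\bra{r'}$ by the $L_m$ $(m>0)$, \eqref{eq:claim} follows by induction on
the sum of the $L_0$-degrees of $u$ and $v$.
\end{proof}

\section{Monomial bases for the minimal series}\label{sec:basis}

\subsection{Admissible monomials span}
Let $b$ be a value of $r\in\{1,\ldots,p-1\}$ for which $\Delta_r$, or
equivalently $|\rho_r|$, is smallest. Since $\rho_1<1$, $\rho_{p-1}>-1$ and
$\rho_{r+1}-\rho_r<2$, we have
\begin{equation}\label{eq:b}
|\rho_b|<1 .
\end{equation}

A sequence of signs $\sigma_1,\ldots,\sigma_L$ $(L\geq0)$ determines a
\emph{path} by $r_L=b$ and $r_{i-1}=r_i+\sigma_i$. The path is
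\emph{restricted} if $1\leq r_i\leq p-1$ for all $i$. A \emph{monomial} of
length $L$ is a sequence $\mathbf m=(\sigma_1,n_1;\ldots;\sigma_L,n_L)$ whose
path is restricted and for which
\begin{equation}\label{eq:cong}
n_i\in\Delta_{r_{i-1}}-\Delta_{r_i}+\Z .
\end{equation}
It defines the vector
\[
\ket{\mathbf m}=\phi^{\sigma_1}_{-n_1}\cdots\phi^{\sigma_L}_{-n_L}\ket b\in M_{r_0},
\]
of $L_0$-degree $d(\mathbf m)=\Delta_b+\sum_in_i$. Following \cite{FJMMT1}, we
call $\mathbf m$ \emph{admissible} if $L=0$ or
\begin{equation}\label{eq:adm}
n_L\geq\Delta_{r_{L-1}}-\Delta_b,\qquad
n_i-n_{i+1}\geq w(r_{i-1},r_i,r_{i+1})\quad(1\leq i<L).
\end{equation}
Here, with $\{x\}$ the fractional part of $x$,
\begin{gather*}
w(r,r\pm1,r\pm2)=\tfrac t2,\\
w(r,r+1,r)=2-\tfrac t2-\{rt\},\qquad w(r,r-1,r)=1-\tfrac t2+\{rt\}.
\end{gather*}
Let $B_r$ be the set of admissible monomials with $r_0=r$.

By \eqref{eq:Delta} and \eqref{eq:cong}, the two sides of each inequality in
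\eqref{eq:adm} differ by an integer. All the numbers $w$ lie in
$(\theta,\theta+1)$, and $\Delta_{b\pm1}-\Delta_b$ lies in
$(-\theta/2,1-\theta/2)$ by \eqref{eq:b}. So \eqref{eq:adm} is equivalent to
\begin{equation}\label{eq:adm2}
n_L>-\theta/2,\qquad n_i-n_{i+1}>\theta\quad(1\leq i<L).
\end{equation}

\begin{lem}\label{lem:gen}
The vectors $\ket{\mathbf m}$, taken over all monomials, span
$\bigoplus_rM_r$.
\end{lem}

\begin{proof}
Their span $U$ contains every $\ket r$ by \eqref{eq:norm}. So it suffices to
prove $L_{-j}U\subset U$ for $j\geq1$, which we do by induction on $j$. Choose
$\sigma$ with $1\leq b-\sigma\leq p-1$, and take $r=b-\sigma$ in
\eqref{eq:norm}. All the $v_j$ lie in $U$, and $v_0=\ket b$. Equation
\eqref{eq:null} says that
\[
tL_{-j}\ket b=j(j+\sigma\rho_r)v_j-t\sum_{m=1}^{j-1}L_{-m}v_{j-m}.
\]
Hence $L_{-j}\ket b\in U$, and then $L_{-j}U\subset U$ by \eqref{eq:comm}.
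\end{proof}

\begin{prop}\label{prop:span}
The vectors $\ket{\mathbf m}$ with $\mathbf m\in B_r$ span $M_r$.
\end{prop}

\begin{proof}
Let $u\in M_r^*$ be homogeneous and non-zero. We must find an admissible
$\mathbf m$ with $\langle u|\mathbf m\rangle\neq0$. By Lemma \ref{lem:gen},
some monomial has this property. Among such monomials choose one of least
length $L$ and, subject to this, with $(n_L,n_{L-1},\ldots,n_1)$
lexicographically least. This is possible because the partial sums
$\Delta_b+n_L+\cdots+n_i$ are eigenvalues of $L_0$, and these form a discrete
set bounded below.

The first inequality of \eqref{eq:adm} holds because $\ket{\mathbf m}\neq0$.
For $1\leq i<L$ put
\[
\tilde u=u\,\phi^{\sigma_1}_{-n_1}\cdots\phi^{\sigma_{i-1}}_{-n_{i-1}},\qquad
v=\phi^{\sigma_{i+2}}_{-n_{i+2}}\cdots\phi^{\sigma_L}_{-n_L}\ket b .
\]
The minimality of $L$ gives $\langle\tilde u|v\rangle=0$. The minimality of
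$n_{i+1}$ gives $\deg Y_{\tilde u,v}=n_i-n_{i+1}$. So $n_i-n_{i+1}>\theta$ by
Proposition \ref{prop:gap}.
\end{proof}

\subsection{Counting by reflection}\label{subsec:count}
This subsection is purely combinatorial. Its data are a number $0<\tau<1$
with denominator $p$ in lowest terms, an integer $1\leq b\leq p-1$, and
numbers $\alpha_\pm>0$ such that
\[
\alpha_++\alpha_-=1,\qquad 2\alpha_+\in b\tau+\Z .
\]

For a sequence of signs with an arbitrary path, let $\nu_i$ be the number of
indices $i'>i$ with $\sigma_{i'}=\sigma_i$. Then
\begin{equation}\label{eq:nu}
\sigma_i(r_i-b)=2\nu_i-(L-i).
\end{equation}
A \emph{configuration} is a sequence $(\sigma_1,x_1;\ldots;\sigma_L,x_L)$ such
that
\begin{itemize}
\item[(C1)] $x_i\in\alpha_{\sigma_i}+\nu_i\tau+\Z$;
\item[(C2)] $x_1\geq\cdots\geq x_L>0$, and $x_i=x_{i+1}$ only if
$(\sigma_i,\sigma_{i+1})=(+,-)$.
\end{itemize}
Its weight is $q^{x_1+\cdots+x_L}$. It is called restricted if its path is.

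Put $\gamma(r)=\alpha_++(r-b)\tau/2$, so that $2\gamma(r)\in r\tau+\Z$. By
\eqref{eq:nu}, condition (C1) can be written
\begin{equation}\label{eq:C1}
x_i\in\sigma_i\gamma(r_i)+(L-i)\tau/2+\Z .
\end{equation}
If $(\sigma_i,\sigma_{i+1})=(+,-)$, then $r_{i-1}=r_{i+1}=r_i+1$, and
\eqref{eq:C1} gives $x_i-x_{i+1}\in2\gamma(r_{i-1})+\Z$. Therefore
\begin{equation}\label{eq:tie}
x_i=x_{i+1}\quad\text{implies}\quad r_{i-1}\in p\Z .
\end{equation}
In particular, the $x_i$ are strictly decreasing in a restricted
configuration.

For $j\in\Z$ put $l_\pm=(L\pm(j-b))/2$. If these are non-negative integers,
set
\[
Z_L(j)=\frac{q^{\,l_+\alpha_++l_-\alpha_-+\tau(L(L-2)+(j-b)^2)/4}}
{(q)_{l_+}(q)_{l_-}},
\]
and otherwise set $Z_L(j)=0$.

\begin{prop}\label{prop:count}
For $1\leq r\leq p-1$, the total weight of the restricted configurations of
length $L$ with $r_0=r$ is
\[
\sum_{j\in r+2p\Z}\bigl(Z_L(j)-Z_L(-j)\bigr).
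\]
\end{prop}

\begin{proof}
First consider all configurations of length $L$ with $r_0=j$. They have
$l_\sigma$ entries of sign $\sigma$. Read from right to left, these entries
are positive and strictly increasing. As $0<\alpha_\sigma,\tau<1$, this means
by (C1) that they are
\[
\alpha_\sigma+\nu\tau+\mu^\sigma_\nu\quad(0\leq\nu<l_\sigma),
\qquad\text{with integers }0\leq\mu^\sigma_0\leq\mu^\sigma_1\leq\cdots .
\]
Conversely, any two such sequences merge in exactly one way into a sequence
satisfying (C2). Since
$\binom{l_+}2+\binom{l_-}2=(L(L-2)+(j-b)^2)/4$, the total weight is $Z_L(j)$.

Now count the configurations with $r_0\in r+2p\Z$ positively and those with
$r_0\in-r+2p\Z$ negatively. If the path meets $p\Z$, let $i_0$ be the least
index with $r_{i_0}\in p\Z$. Reverse the signs $\sigma_1,\ldots,\sigma_{i_0}$
and keep all the $x_i$. This replaces $r_i$ by $2r_{i_0}-r_i$ for $i\leq i_0$.
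Condition \eqref{eq:C1} is preserved, because
\[
-\sigma_i\gamma(2r_{i_0}-r_i)=\sigma_i\gamma(r_i)-2\sigma_i\gamma(r_{i_0}),
\qquad 2\gamma(r_{i_0})\in\Z .
\]
Condition (C2) is preserved, because by \eqref{eq:tie} an equality
$x_i=x_{i+1}$ can occur only for $i>i_0$. We have thus defined an involution
which keeps the weight and exchanges the two classes of $r_0$. The
configurations that are not cancelled have paths avoiding $p\Z$. They are the
restricted ones with $r_0=r$.
\end{proof}

\subsection{Comparison with the characters}

\begin{prop}\label{prop:char}
We have $\sum_{\mathbf m\in B_r}q^{d(\mathbf m)}=\operatorname{tr}_{M_r}q^{L_0}$.
\end{prop}

\begin{proof}
Take $\tau=t-1$ and $\alpha_\pm=(1\pm\rho_b)/2$, which are positive by
\eqref{eq:b}. For a monomial put
\[
x_i=n_i-\bigl(L-i-\tfrac12\bigr)\theta .
\]
Then \eqref{eq:adm2} becomes $x_1>\cdots>x_L>0$. By \eqref{eq:Delta} and
\eqref{eq:nu},
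\[
\Delta_{r_{i-1}}-\Delta_{r_i}-\bigl(L-i-\tfrac12\bigr)\theta
=\alpha_{\sigma_i}+\nu_it-(L-i),
\]
so \eqref{eq:cong} becomes (C1). The admissible monomials are therefore in
bijection with the restricted configurations, and
$d(\mathbf m)=\Delta_b+(1-\tau)L(L-2)/4+\sum_ix_i$.

We have $l_+\alpha_++l_-\alpha_-=L/2+(j-b)\rho_b/2$ and
$\Delta_j-\Delta_b=(j-b)\rho_b/2+t(j-b)^2/4$. Hence
\[
\sum_{L\geq0}q^{\Delta_b+(1-\tau)L(L-2)/4}Z_L(j)
=q^{\Delta_j}\sum_{\substack{l_+,l_-\geq0\\ l_+-l_-=j-b}}
\frac{q^{l_+l_-}}{(q)_{l_+}(q)_{l_-}}
=\frac{q^{\Delta_j}}{(q)_\infty}.
\]
The last step is the Durfee rectangle identity: partitions are sorted by the
largest $l_+\times l_-$ rectangle with $l_+-l_-=j-b$ that they contain. Now
Proposition \ref{prop:count} yields the right hand side of \eqref{eq:RC}.
\end{proof}

In each degree, then, the spanning set of Proposition \ref{prop:span} has
exactly as many members as the dimension. This proves the theorem.

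\begin{thm}[{\cite[Section 3]{FJMMT1}}]\label{thm:vir}
Let $1<p'/p<2$, $1\leq r\leq p-1$ and $1\leq s\leq p'-1$. The vectors
$\ket{\mathbf m}$, $\mathbf m\in B_r$, form a basis of $M_{r,s}$.
\end{thm}

\section{The case of $\slth$}\label{sec:sl2}

\subsection{Vertex operators}
Fix a level $k\geq1$ (the case $k=0$ is trivial), and put $p=k+2$ and
$\kappa=1/p$. In this section $M_r$ $(1\leq r\leq p-1)$ is the irreducible
module of highest weight $(k-r+1)\Lambda_0+(r-1)\Lambda_1$, and
\[
\Delta_r=\kappa(r^2-1)/4,\qquad\theta=-\kappa/2,\qquad b=1 .
\]
Let $E,F,H$ be the standard basis of $\mathfrak{sl}_2$, and let $X(m)$ denote
the loop generators. With $[j]=(z^j-z^{-j})/(z-z^{-1})$, the Weyl--Kac formula
\cite{K} reads
\begin{equation}\label{eq:WK}
\operatorname{tr}_{M_r}q^{L_0}z^{H(0)}
=\frac{\sum_{j\in r+2p\Z}q^{\Delta_j}[j]}
{(q)_\infty(qz^2)_\infty(qz^{-2})_\infty}.
\end{equation}

Let $V=\C v_+\oplus\C v_-$ be the two-dimensional module, with
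$Hv_\pm=\pm v_\pm$ and $Fv_+=v_-$. We recall the vertex operators attached to
$V$ \cite{KZ,TK}. Multiplied by $z^{3\kappa/4}$, they are series
$\varphi^\sigma(a;z)$, linear in $a\in V$, with
\[
\varphi^\sigma(v_\epsilon;z)=\sum_{n\in\Delta_{r+\sigma}-\Delta_r+\Z}
\phi^\sigma_{\epsilon,-n}z^n,\qquad
[X(m),\varphi(a;z)]=z^m\varphi(Xa;z).
\]
The operator $\phi^\sigma_{\epsilon,-n}:M_r\to M_{r+\sigma}$ raises the
$L_0$-degree by $n$, and
$\phi^\sigma_{\sigma,\Delta_r-\Delta_{r+\sigma}}\ket r=\ket{r+\sigma}$. The
linear form
$\Psi(a_1\otimes a_2)=\bra{r'}\varphi(a_1;z_1)\varphi^\sigma(a_2;z_2)\ket r$
on $V\otimes V$ satisfies the Knizhnik--Zamolodchikov equation
\begin{equation}\label{eq:KZ}
\bigl(D_2-\tfrac34\kappa\bigr)\Psi(a)
=\kappa\,\Psi(\Omega_0a)-\frac{\kappa z_2}{z_1-z_2}\,\Psi(\Omega_1a).
\end{equation}
Here $\Omega_0=\frac{r-1}2\,1\otimes H-F\otimes E-1\otimes FE$, and $\Omega_1$
acts by $\frac12$ on symmetric tensors and by $-\frac32$ on antisymmetric
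ones.

\subsection{The leading exponent}
As in Section \ref{sec:two}, let $Y_{u,v}(a_1\otimes a_2)$ be the vector with
components $\bra u\varphi(a_1;\zeta)\varphi^\sigma(a_2;\zeta^{-1})\ket v$,
$\sigma\in\Sigma$, and extend it linearly to $V\otimes V$. Put
$a_\pm=v_+\otimes v_-\pm v_-\otimes v_+$.

\begin{prop}\label{prop:gap2}
Suppose $\langle u|v\rangle=0$. For symmetric $a$, either $Y_{u,v}(a)=0$ or
$\deg Y_{u,v}(a)>\theta$. Moreover, either $Y_{u,v}(a_-)=0$ or
$\deg Y_{u,v}(a_-)>\theta+1$.
\end{prop}

\begin{proof}
Let $y=Y_{\bra{r'},\ket r}$. If $r'=r+2\sigma$, then $y$ vanishes on all
weight vectors except $v_\sigma\otimes v_\sigma$, where \eqref{eq:KZ} gives
the value $(2\eta)^{\kappa/2}$. We put $\cN=\eta^{\kappa/2}\C[\xi]$.

If $r'=r$, then $y(v_\pm\otimes v_\pm)=0$. Since
$\Omega_0a_+=-a_+-\frac{r-1}2a_-$ and $\Omega_0a_-=-\frac{r+1}2a_+$, equation
\eqref{eq:KZ} becomes
\begin{align*}
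\eta\,y(a_+)'&=\tfrac12\kappa(\xi/\eta)\,y(a_+)+\kappa(r-1)\,y(a_-),\\
\eta\,y(a_-)'&=-\tfrac32\kappa(\xi/\eta)\,y(a_-)+\kappa(r+1)\,y(a_+).
\end{align*}
Write $y(a_-)=\eta^{-3\kappa/2}f$. The second equation gives
$\kappa(r+1)y(a_+)=\eta^{1-3\kappa/2}f'$, and the first is then
\eqref{eq:Geg} with $\tau=\kappa$ and $\rho=r\kappa$. The component $f^\sigma$
lies in $\xi^{\tau-\sigma\rho}\C[[\xi^{-2}]]$, and it is non-zero because
$y^\sigma(v_{-\sigma}\otimes v_\sigma)\neq0$. Lemma \ref{lem:W} applies:
$\tau-\rho=0$ for $r=1$, $\tau+\rho=1$ for $r=p-1$, and (b) holds otherwise.
We put $\cN=\eta^{1-3\kappa/2}\cM$.

In both situations $\cN$ is a $\C[\xi]$-module whose non-zero elements have
degree greater than $\theta$, and $y(a_-)\in\eta^{-1}\cN$. It suffices to show
that, for all $u,v$,
\begin{equation}\label{eq:claim2}
Y_{u,v}(a)\in\cN\quad(a\text{ symmetric}),\qquad
Y_{u,v}(a_-)-\langle u|v\rangle\,y(a_-)\in\eta\,\cN .
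\end{equation}
This is true for the highest weight vectors. With
$X^\pm=X\otimes1\pm1\otimes X$, we have
\[
Y_{uX(m),v}(a)-Y_{u,X(m)v}(a)=C_mY_{u,v}(X^+a)+S_mY_{u,v}(X^-a).
\]
The operator $X^+$ preserves symmetric tensors and kills $a_-$, while $X^-$
exchanges symmetric and antisymmetric tensors. So if $(u,v)$ satisfies
\eqref{eq:claim2}, the right hand side lies in $\cN$ for symmetric $a$, and in
$\eta\,\cN$ for $a=a_-$. Now \eqref{eq:claim2} follows in the same way as
\eqref{eq:claim}, by induction in the principal gradation.
\end{proof}

\subsection{The basis}
A monomial now consists of a restricted path, numbers $n_i$ satisfying
\eqref{eq:cong}, and further signs $\epsilon_1,\ldots,\epsilon_L$. Its vector
is $\phi^{\sigma_1}_{\epsilon_1,-n_1}\cdots\phi^{\sigma_L}_{\epsilon_L,-n_L}\ket1$.
As in \cite{FJMMT1}, it is admissible if $L=0$ or
\[
n_L\geq\tfrac34\kappa,\qquad
n_i-n_{i+1}\geq w(r_{i-1},r_i,r_{i+1})+e_i\quad(1\leq i<L).
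\]
Here $e_i=1$ if $(\epsilon_i,\epsilon_{i+1})=(+,-)$ and $e_i=0$ otherwise, and
\begin{gather*}
w(r,r\pm1,r\pm2)=\tfrac12\kappa,\\
w(r,r+1,r)=1-(r+\tfrac12)\kappa,\qquad w(r,r-1,r)=(r-\tfrac12)\kappa .
\end{gather*}
Again each $w$ lies in $(\theta,\theta+1)$ and is congruent to $n_i-n_{i+1}$
modulo $\Z$. So admissibility means that $n_L>-\theta/2$ and
$n_i-n_{i+1}>\theta+e_i$.

\begin{thm}[{\cite[Section 4]{FJMMT1}}]\label{thm:sl2}
The vectors of the admissible monomials with $r_0=r$ form a basis of $M_r$.
\end{thm}

\begin{proof}
\emph{Spanning.} The span $U$ of the vectors of all monomials contains every
$\ket r$. It also contains $\phi^-_{+,\Delta_2-1}\ket2$. This vector has
degree $1$ and weight $2$, and $F(1)$ maps it to $\ket1$, so it is a non-zero
multiple of $E(-1)\ket1$. Since also $F(0)\ket1=0$, the commutation relations
show that $U$ is stable under $E(-1)$ and $F(0)$. Hence $U=\bigoplus_rM_r$.

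Argue as in Proposition \ref{prop:span}, minimizing first $L$ and then
$(n_L,-\epsilon_L,\ldots,n_1,-\epsilon_1)$ lexicographically. We get
$n_L\geq\Delta_2=\frac34\kappa$ and $\langle\tilde u|v\rangle=0$, and
$g=n_i-n_{i+1}$ is the maximum of $\deg Y_{\tilde u,v}(a)$ over
$a\in V\otimes V$. The maximum is attained at a symmetric tensor or at $a_-$,
so $g>\theta$ by Proposition \ref{prop:gap2}. If $e_i=1$, then
$Y_{\tilde u,v}(v_+\otimes v_-)$ has degree $g$, while
$Y_{\tilde u,v}(v_-\otimes v_+)$ has smaller degree by minimality. Then
$\deg Y_{\tilde u,v}(a_-)=g$, so $g>\theta+1$. The chosen monomial is
therefore admissible.

\emph{Counting.} In Subsection \ref{subsec:count} take $\tau=\kappa$,
$\alpha_+=\kappa/2$ and $\alpha_-=1-\kappa/2$. Put
\[
x_i=n_i-\bigl(L-i-\tfrac12\bigr)\theta-(e_i+\cdots+e_{L-1}).
\]
By \eqref{eq:nu} we have
$\Delta_{r_{i-1}}-\Delta_{r_i}-(L-i-\frac12)\theta=\sigma_i\kappa/2+\nu_i\kappa$.
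So for fixed $(\epsilon_i)$ the admissible monomials correspond to the
restricted configurations, and
$\sum_in_i=\sum_ix_i-\kappa L(L-2)/4+\sum_iie_i$. Note that
\[
q^{-\kappa L(L-2)/4}Z_L(j)=\frac{q^{\Delta_j+l_-}}{(q)_{l_+}(q)_{l_-}}.
\]
The sum over $(\epsilon_i)$ is given by MacMahon's formula for the major index
\cite[Chapter 3]{A}:
\[
\sum_{\epsilon_1,\ldots,\epsilon_L}q^{\sum ie_i}z^{\sum\epsilon_i}
=P_L(z):=\sum_{l=0}^L\frac{(q)_L}{(q)_l(q)_{L-l}}z^{L-2l}.
\]
By Proposition \ref{prop:count}, the admissible monomials with $r_0=r$
therefore have the character
\begin{equation}\label{eq:K}
\sum_{j\in r+2p\Z}q^{\Delta_j}(K_j-K_{-j}),\qquad
K_j=\sum_{\substack{l_+,l_-\geq0\\ l_+-l_-=j-1}}
\frac{q^{l_-}P_{l_++l_-}(z)}{(q)_{l_+}(q)_{l_-}}.
\end{equation}

Rogers' $q$-Mehler formula \cite{Br} states that
\[
\sum_{L\geq0}P_L(z)P_L(y)\frac{x^L}{(q)_L}
=\frac{(x^2)_\infty}{\prod_{\pm,\pm}(xz^{\pm1}y^{\pm1})_\infty}.
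\]
Both sides are power series in $xy$ and $x/y$. Setting $xy=\omega$ and
$x/y=q/\omega$, and using
$\omega/((1-z\omega)(1-\omega/z))=\sum_{j\geq1}[j]\omega^j$, we get
\[
\sum_{j\in\Z}K_j\omega^j=\Pi(\omega)\sum_{j\geq1}[j]\,\omega^j,\qquad
\Pi(\omega)=\frac{(q)_\infty}{\prod_{\pm,\pm}(qz^{\pm1}\omega^{\pm1})_\infty}.
\]
Each coefficient of $\Pi(\omega)$ as a series in $q$ is a polynomial in
$\omega+\omega^{-1}$. Subtracting the same identity with $\omega^{-1}$ in
place of $\omega$ gives
\[
\sum_{j\in\Z}(K_j-K_{-j})\omega^j=\Pi(\omega)\sum_{j\in\Z}[j]\,\omega^j .
\]
Multiplying the last sum by $\omega+\omega^{-1}$ is the same as multiplying it
by $z+z^{-1}$. Hence $K_j-K_{-j}=\Pi(z)[j]$. Since
$\Pi(z)^{-1}=(q)_\infty(qz^2)_\infty(qz^{-2})_\infty$, the series \eqref{eq:K}
equals \eqref{eq:WK}, and the spanning set is a basis.
\end{proof}

\end{document}
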